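\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Approximate distance labels with the optimal factor on bridged graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bridged graphs are the 1-skeletons of systolic complexes, and they generalize chordal graphs. Chepoi, Labourel and Ratel approximated the distances of $K_4$-free bridged graphs within a factor $4$ using labels of poly-logarithmic size, and the general case remained open. We settle it. Every $n$-vertex bridged graph has labels of $O(\log^5 n)$ bits from which any distance $d$ is estimated by a value between $d$ and $4d+8$. The labels come from a cover by $O(\log^3 n)$ trees, obtained by recursively slicing the graph around a median vertex.

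For $K_4$-free bridged graphs we lower the estimate to $2d+12$. Both multiplicative factors are optimal: a factor below $4$ in general, or below $2$ in the $K_4$-free case, requires labels of polynomial size whatever the additive constant.
\end{abstract}

\section{Presentation of the results: ideas and consequences}

Bridged graphs form, with median and Helly graphs, one of the central families of metric graph theory~\cite{BC}. A connected graph is \emph{bridged} if all its isometric cycles are triangles. These are exactly the graphs in which balls around convex sets are convex~\cite{FJ,SC}. In geometric group theory they are known as the 1-skeletons of systolic complexes, a simplicial form of nonpositive curvature~\cite{C00,JS}. The family contains all chordal graphs and the convex parts of the triangular grid. Its members may be dense, and any graph without induced $4$-cycles and $5$-cycles occurs in one of them as the neighborhood of a vertex.

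Distance labels were introduced by Peleg~\cite{P}, who gave exact labels of $O(\log^2 n)$ bits for trees. On arbitrary graphs, exact labels need $\Theta(n)$ bits~\cite{GPPR}, and the scheme of Thorup and Zwick~\cite{TZ} achieves a factor $2k-1$ with $O(n^{1/k}\log^2 n)$ bits. Constant factors with poly-logarithmic labels therefore call for some structure.

Three subclasses of bridged graphs are known to have enough of it. Chordal graphs have $O(\log^2 n)$-bit labels with constant additive error~\cite{GKKPP}. Plane triangulations whose inner vertices have degree at least $6$ have exact labels of the same size~\cite{CDV}. The closest work to ours is by Chepoi, Labourel and Ratel~\cite{CLR}, who obtain a factor $4$ with $O(\log^3 n)$ bits on $K_4$-free bridged graphs. Their proof relies on the planar shape of intervals in these graphs. To our knowledge, no constant factor was known once $K_4$ is allowed, and the best factor in the $K_4$-free case was unknown as well.

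\medskip
\noindent\textbf{Our contributions}. We answer both questions. The problem is the following one.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{$(\alpha,\beta)$-Distance Labeling}\\
\textbf{Input:} A bridged graph $G=(V,E)$ with at most $n$ vertices.\\
\textbf{Output:} A binary label for each vertex. From the labels of $u$ and $v$ alone, a decoder that does not know $G$ must return a value between $d(u,v)$ and $\alpha\, d(u,v)+\beta$.
\end{minipage}}
\medskip

Our labels are derived from a stronger object. An \emph{$(\alpha,\beta)$-tree cover} of $G$ is a family of edge-weighted trees, each having $V$ among its nodes, such that
\[
d(u,v)\le \min_T d_T(u,v)\le \alpha\, d(u,v)+\beta \qquad\text{for all } u,v\in V.
\]

\begin{theorem}\label{th:main}
Every bridged graph with $n\ge2$ vertices and clique number $\omega$ has a $(4,8)$-tree cover with $O(\log^2 n\log\omega)$ trees, and a $(4,8)$-distance labeling with labels of $O(\log^4 n\log \omega)$ bits. Both can be computed in expected polynomial time.
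\end{theorem}

In particular, labels of $O(\log^5 n)$ bits give a purely multiplicative factor $12$ on all bridged graphs. The same trees show that every bridged graph has a spanner of stretch $12$ with $O(n\log^3 n)$ edges (Corollary~\ref{co:spanner}). On the class treated in~\cite{CLR}, the multiplicative factor can be halved.

\begin{theorem}\label{th:k4}
Every $K_4$-free bridged graph with $n\ge 2$ vertices has a $(2,12)$-tree cover with $O(\log^2 n)$ trees, and a $(2,12)$-distance labeling with labels of $O(\log^4 n)$ bits.
\end{theorem}

This estimate is better than that of~\cite{CLR} for all distances above $6$, at the price of one logarithm in the label size. That logarithm is recovered by accepting a factor $2+\varepsilon$ (Corollary~\ref{co:eps}). Our third result shows that the factors $4$ and $2$ cannot be improved.

\begin{theorem}\label{th:lower}
Let $0<\varepsilon\le1$, $\beta\ge0$ and $a=\lfloor\beta/\varepsilon\rfloor+1$, and assume that $n/a^2$ exceeds a suitable absolute constant.
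\begin{enumerate}
\item Every $(4-\varepsilon,\beta)$-distance labeling of bridged graphs needs labels of $\Omega((n/a^2)^{1/6})$ bits.
\item Every $(2-\varepsilon,\beta)$-distance labeling of $K_4$-free bridged graphs needs labels of $\Omega((n/a^2)^{1/3})$ bits.
\end{enumerate}
\end{theorem}

The recursion behind Theorem~\ref{th:main} resembles part of the eccentricity algorithm of Berg\'e, Ducoffe and Habib for median graphs~\cite{BDH}, whose terminology we follow. When no $\Theta$-class is balanced, they move to the median vertex, where the majority rule makes all halfspaces pointing away from it small. They turn some of these overlapping halfspaces into disjoint \emph{slices}, recurse on the slices, and treat the remaining pairs through the boundaries. We proceed similarly at every step, with all the halfspaces around the median vertex. Recursing around a median vertex is also the principle of~\cite{P,CLR}.

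In a median graph the boundaries are handled with gates. In a bridged graph the halfspaces are not even convex, so something else is needed. Section~\ref{sec:half} provides it. We call a vertex \emph{thin} if its interval to the median vertex is a sequence of cliques, and we prove that every path leaving a halfspace meets a thin vertex. Thus the thin vertices separate all the slices at once.

Section~\ref{sec:across} approximates the distances across this separator. Its cliques can be huge, but the sets of parents of the vertices in such a clique are nested. Once their order of magnitude is guessed, two of these sets overlap in a constant fraction, and min-wise hashing~\cite{B} makes different vertices agree on a common ancestor. Section~\ref{sec:k4} treats $K_4$-free graphs, and Section~\ref{sec:lower} proves the lower bounds.

\medskip
\noindent\textbf{Perspectives}. We do not know whether the additive constants can be removed while keeping the optimal factors, nor how few trees suffice. A quasilinear-time construction would also be of interest. Finally, our separator uses the convexity of balls around an edge. This fails in the $5$-wheel, so the larger class of weakly bridged graphs needs another argument.

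\section{Preliminaries}

Graphs are finite, simple and undirected, and they are connected whenever we speak of bridged graphs. Logarithms are in base $2$, except for $\ln$. We write $u\simeq v$ if $u$ and $v$ are equal or adjacent.

\subsection{Definitions and known properties of bridged graphs}

The \emph{interval} $I(u,v)$ is the set of vertices lying on shortest $(u,v)$-paths. A set $S$ is \emph{convex} if $I(u,v)\subseteq S$ for all $u,v\in S$. We denote by $B_r(S)$ the set of vertices at distance at most $r$ from $S$. We often use convexity in the following form: a common neighbor of two distinct non-adjacent vertices of a convex set belongs to that set.

A bridged graph has no induced $4$-cycle, since such a cycle would be isometric. We need three more properties. The first is from~\cite{FJ,SC}. The other two express that bridged graphs are weakly modular and that their metric triangles are equilateral~\cite{C89}; see also~\cite{BC,CLR}.

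\begin{lemma}[\cite{C89,FJ,SC}]\label{le:known}
Let $G$ be a bridged graph.
\begin{enumerate}
\item[(i)] If $S$ is convex, then $B_r(S)$ is convex for every $r\ge0$.
\item[(ii)] If $uv$ is an edge and $d(c,u)=d(c,v)=k\ge1$, then $u$ and $v$ have a common neighbor at distance $k-1$ from $c$.
\item[(iii)] For any vertices $x_1,x_2,x_3$ there are an integer $\kappa\ge 0$ and vertices $y_1,y_2,y_3$ such that, whenever $i\ne j$,
\[
d(y_i,y_j)=\kappa \quad\text{and}\quad d(x_i,x_j)=d(x_i,y_i)+\kappa+d(y_j,x_j).
\]
\end{enumerate}
\end{lemma}

The next characterization serves only for the lower bounds.

\begin{lemma}[\cite{C00,JS}]\label{le:local}
A connected graph is bridged if and only if its clique complex is simply connected and no neighborhood of a vertex contains an induced cycle of length $4$ or $5$.
\end{lemma}

\subsection{Levels, ancestors and layers}

Fix a vertex $c$ of a bridged graph $G$, called the \emph{root}.

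\begin{definition}[Ancestors and layers]
The \emph{level} of $v$ is $h(v)=d(c,v)$. The \emph{ancestors} of $v$ are the vertices of $I(c,v)$, including $v$ itself. For $0\le i\le h(v)$, the \emph{layer} $A_i(v)$ is the set of ancestors of $v$ of level $i$. The set of \emph{parents} of $v\neq c$ is $\pi(v)=A_{h(v)-1}(v)$, and $\pi(c)=\emptyset$.
\end{definition}

The parents of $v$ are its neighbors of level $h(v)-1$, and an ancestor of an ancestor is an ancestor. The following facts are standard. We prove them for completeness.

\begin{lemma}\label{le:basic}
\begin{enumerate}
\item[(a)] Every layer is convex.
\item[(b)] Every set $\pi(v)$ is a clique.
\item[(c)] If $u\simeq v$ and $h(u)=h(v)\ge1$, then $u$ and $v$ have a common parent.
\item[(d)] Any two vertices $u,v$ have a common ancestor $w$ with $h(u)-h(w)\le d(u,v)$ and $h(v)-h(w)\le d(u,v)$.
\item[(e)] Any two vertices of $A_{h(u)-t}(u)$ are at distance at most $t$.
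\end{enumerate}
\end{lemma}
\begin{proof}
(a) The layer $A_i(v)$ is the intersection of the convex sets $B_i(c)$ and $B_{h(v)-i}(v)$.

(b) If two parents of $v$ were not adjacent, then $v$ would belong to the convex set $B_{h(v)-1}(c)$.

(c) If $u\ne v$, this is Lemma~\ref{le:known}(ii). Otherwise any parent will do.

(d) Apply Lemma~\ref{le:known}(iii) to $c,u,v$, and call $w,u',v'$ the resulting vertices. Then $w$ lies in $I(c,u)\cap I(c,v)$, and $h(u)-h(w)=\kappa+d(u',u)\le d(u,v)$. The same holds for $v$.

(e) Let $a,b$ be in this layer. Apply Lemma~\ref{le:known}(iii) to $u,a,b$, obtaining $u',a',b'$. We have $a'\in I(a,b)$, so $a'$ is in the layer by (a), and $d(u,a')=t$. Since also $a'\in I(u,a)$, we get $a'=a$. Likewise $b'=b$. Hence $d(a,b)=\kappa\le d(u,a)=t$.
\end{proof}

\subsection{Halfspaces and the majority rule}

\begin{definition}[Halfspaces]
For a neighbor $x$ of the root $c$, the \emph{halfspace} of $x$ is $H_x=\{v: d(v,x)<d(v,c)\}$.
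\end{definition}

Equivalently, $H_x$ is the set of vertices having $x$ as an ancestor. So a vertex with a parent in $H_x$ is in $H_x$, and every vertex of $H_x\setminus\{x\}$ has a parent in $H_x$.

A \emph{median vertex} of a set $U\subseteq V$ is a vertex $c\in V$ minimizing $\sum_{u\in U}d(c,u)$. It need not belong to $U$. The easy half of the majority rule of median graphs~\cite{BB} holds in every connected graph.

\begin{lemma}[Majority rule]\label{le:majority}
If the root $c$ is a median vertex of $U$, then $|U\cap H_x|\le |U|/2$ for every neighbor $x$ of $c$.
\end{lemma}
\begin{proof}
Moving from $c$ to $x$ decreases by $1$ the distance to each vertex of $H_x$, and increases every other distance by at most $1$. By minimality, $|U\cap H_x|\le|U\setminus H_x|$.
\end{proof}

\section{Exploiting halfspaces to separate a bridged graph}\label{sec:half}

In this section $G$ is a bridged graph with root $c$. We describe the vertices that border the halfspaces, and we deduce a balanced separator.

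\subsection{Thin vertices}

\begin{definition}[Thin vertex]
A vertex is \emph{thin} if each of its layers is a clique.
\end{definition}

The root is thin, and so is every ancestor of a thin vertex. In the triangular grid, the thin vertices are those on or next to the six lattice rays issued from $c$. The following theorem is the core of the paper.

\begin{theorem}\label{th:wall}
Let $x$ be a neighbor of $c$, and let $uw$ be an edge with $u\in H_x$ and $w\notin H_x$. Then $w$ is thin.
\end{theorem}
\begin{proof}
We may assume $w\ne c$. As $u$ is not a parent of $w$, we have $h(w)\le h(u)$. Suppose that $h(w)=h(u)-1$. Then $u\ne x$, so $u$ has a parent in $H_x$. This parent is adjacent to $w$ by Lemma~\ref{le:basic}(b), and we may use it in place of $u$. We can thus assume that $h(u)=h(w)$.

Call \emph{rung} a pair $(u,w)$ of adjacent vertices of the same level with $u\in H_x$ and $w\notin H_x$.

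\smallskip
\emph{Claim}: if $(u,w)$ is a rung of level $j\ge2$, $u'$ is a parent of $u$ in $H_x$, and $w'$ is any parent of $w$, then $(u',w')$ is a rung.

Let $y\in A_1(w')$. Since $w\notin H_x$, we have $w'\notin H_x$ and $y\ne x$. An edge is convex, so the ball $B_{j-1}(\{u,w\})$ is convex. It contains $x$ and $y$, but not their common neighbor $c$. Hence $x$ and $y$ are adjacent, and
\[
d(x,w')\le 1+d(y,w')=j-1 .
\]
The convex ball $B_{j-1}(x)$ therefore contains $u$ and $w'$. It does not contain their common neighbor $w$, because $w\notin H_x$. Hence $u$ and $w'$ are adjacent, that is, $w'$ is a parent of $u$. Now $u'$ and $w'$ are distinct parents of $u$, so they are adjacent. This proves the claim.

\smallskip
Let $j=h(u)$, and let $u=u_j,u_{j-1},\ldots,u_1=x$ be a shortest $(u,x)$-path. All its vertices are in $H_x$. By the claim and downward induction on $i$, the vertex $u_i$ is adjacent to every vertex of $A_i(w)$, for $1\le i\le j$. If $A_i(w)$ contained two distinct non-adjacent vertices, it would contain $u_i$ by convexity. Then $x$ would be an ancestor of $w$, a contradiction. So every layer of $w$ is a clique.
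\end{proof}

The layers of a thin vertex may be large, but they have a linear structure.

\begin{lemma}[Nested parents]\label{le:chain}
If $a$ is thin and $y,y'\in A_i(a)$, then $\pi(y)\subseteq\pi(y')$ or $\pi(y')\subseteq\pi(y)$.
\end{lemma}
\begin{proof}
Otherwise, take $r\in\pi(y)\setminus\pi(y')$ and $r'\in\pi(y')\setminus\pi(y)$. The layers $A_i(a)$ and $A_{i-1}(a)$ are cliques, so $yy'$ and $rr'$ are edges. Then $y,y',r',r$ is an induced $4$-cycle.
\end{proof}

\subsection{Slice decomposition}

\begin{definition}[Slices]
Let $U\subseteq V$, let $c$ be a median vertex of $U$, and let $x_1,\ldots,x_q$ be the neighbors of $c$ in any order. The \emph{slices} of $U$ are the sets
\[
S_k=(U\cap H_{x_k})\setminus(H_{x_1}\cup\cdots\cup H_{x_{k-1}}),\qquad 1\le k\le q .
\]
\end{definition}

Slices are only sets of vertices. Distances, levels and ancestors always refer to the whole graph $G$, so we never need a slice to induce a bridged graph.

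\begin{corollary}\label{co:slices}
The slices partition $U\setminus\{c\}$, and each has at most $|U|/2$ vertices. If $u,v\in U$ do not lie in a common slice, then every $(u,v)$-path contains a vertex that is thin for the root $c$.
\end{corollary}
\begin{proof}
Every vertex other than $c$ has an ancestor of level $1$, so the slices partition $U\setminus\{c\}$. Their size is bounded by Lemma~\ref{le:majority}. The last statement is clear if $c\in\{u,v\}$. Otherwise, say that $u\in S_k$ and $v\in S_l$ with $k<l$. Then $u\in H_{x_k}$ and $v\notin H_{x_k}$. Any $(u,v)$-path has an edge leaving $H_{x_k}$, and Theorem~\ref{th:wall} applies to it.
\end{proof}

\section{Approximation of the distances across slices}\label{sec:across}

It remains to estimate $d(u,v)$ when $I(u,v)$ contains a thin vertex. A common ancestor of level $\ell$ gives a $(u,v)$-walk of length $h(u)+h(v)-2\ell$. We first show that a good common ancestor exists below thin vertices that $u$ and $v$ choose independently. We then show that a random tree finds one almost as good.

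\subsection{Anchors}

\begin{definition}[Anchor system]
An \emph{anchor system} gives each vertex $u$ one or two thin ancestors, its \emph{anchors}, in such a way that a thin vertex is its own only anchor. For $\alpha\ge1$ and $\gamma\ge0$, the system is \emph{$(\alpha,\gamma)$-good} if, for every vertex $u$ and every thin vertex $z$, some anchor of $u$ has a common ancestor $m$ with $z$ such that
\[
h(u)+h(z)-2h(m)\le\alpha\, d(u,z)+\gamma .
\]
\end{definition}

\begin{lemma}\label{le:anchor}
Give each vertex a single anchor, namely one of its thin ancestors of maximum level. This system is $(4,0)$-good.
\end{lemma}
\begin{proof}
Let $p$ be the anchor of $u$, let $z$ be thin, and put $r=d(u,z)$. By Lemma~\ref{le:basic}(d), $u$ and $z$ have a common ancestor $w$ with
\[
t:=h(u)-h(w)\le r\qquad\text{and}\qquad h(z)-h(w)\le r .
\]
As an ancestor of $z$, the vertex $w$ is thin. Hence $h(p)\ge h(w)$, and we can pick $w'\in A_{h(w)}(p)$. Both $w$ and $w'$ belong to $A_{h(u)-t}(u)$, so $d(w,w')\le t$ by Lemma~\ref{le:basic}(e). By Lemma~\ref{le:basic}(d), they have a common ancestor $m$ with $h(m)\ge h(w)-t$. This vertex is an ancestor of both $p$ and $z$, and
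\[
h(u)+h(z)-2h(m)\le t+r+2t\le 4r . \qedhere
\]
\end{proof}

\begin{lemma}\label{le:meet}
Consider an $(\alpha,\gamma)$-good anchor system, and let $u,v$ be such that $I(u,v)$ contains a thin vertex. Then some anchor of $u$ and some anchor of $v$ have a common ancestor whose level $\ell$ satisfies
\[
h(u)+h(v)-2\ell\le\alpha\, d(u,v)+\gamma+2 .
\]
\end{lemma}
\begin{proof}
Let $z\in I(u,v)$ be thin. Let $m_u$ and $m_v$ be the vertices that the definition provides for $(u,z)$ and for $(v,z)$. By symmetry, assume $h(m_u)\le h(m_v)$, and let $m'$ be an ancestor of $m_v$ of level $h(m_u)$. The vertices $m_u$ and $m'$ lie in the same layer of $z$, so $m_u\simeq m'$. They therefore have a common ancestor of some level $\ell\ge h(m_u)-1$. It is an ancestor of an anchor of $u$ and of an anchor of $v$. Finally,
\begin{align*}
h(u)+h(v)-2\ell&\le \bigl(h(u)+h(z)-2h(m_u)\bigr)+\bigl(h(v)-h(z)\bigr)+2\\
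&\le \alpha\, d(u,z)+\gamma+d(z,v)+2\;\le\;\alpha\, d(u,v)+\gamma+2 . \qedhere
\end{align*}
\end{proof}

\subsection{A random tree of ancestors}

We build a random tree $T$ on $V$, rooted at $c$. Every vertex $v\ne c$ \emph{points} to one of its ancestors $\psi(v)\neq v$, and the edge $v\psi(v)$ of $T$ has length $h(v)-h(\psi(v))=d(v,\psi(v))$. Whatever the pointers are, $d_T\ge d$. Moreover, if the paths of $T$ from $u$ and from $v$ to $c$ share a vertex $y$, then
\begin{equation}\label{eq:tree}
d_T(u,v)\le h(u)+h(v)-2h(y).
\end{equation}

\begin{definition}[Random tree]\label{def:tree}
All the following choices are uniform and independent. Choose $\theta\in\{0,1,2\}$, and call \emph{checkpoint} every level $i\ge3$ with $i\equiv\theta \pmod 3$. For each checkpoint $i$, choose a \emph{scale} $s_i\in\{0,\ldots,\lfloor\log\omega\rfloor\}$ and an ordering of the vertices of level $i-3$. The pointers are as follows.
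\begin{enumerate}
\item A vertex that is not thin points to one of its anchors, chosen at random.
\item A thin vertex other than $c$ whose level is not a checkpoint points to a parent fixed in advance.
\item Let $a$ be thin, and let its level $i$ be a checkpoint. Among the sets $\pi(y)$ with $y\in A_{i-2}(a)$ and $|\pi(y)|<2^{s_i+1}$, let $P_a$ be the largest one. Then $a$ points to the first vertex of $P_a$ in the ordering. If there is no such set, $a$ points to a vertex of $A_{i-3}(a)$ fixed in advance.
\end{enumerate}
\end{definition}

The set $P_a$ is well defined by Lemma~\ref{le:chain}. It is nonempty because $i-2\ge1$.

\begin{theorem}\label{th:tree}
Consider an $(\alpha,\gamma)$-good anchor system, and let $u\ne v$ be such that $I(u,v)$ contains a thin vertex. With probability at least $1/(36(1+\log\omega))$,
\[
d_T(u,v)\le\alpha\, d(u,v)+\gamma+8 .
\]
\end{theorem}
\begin{proof}
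Let $p$ and $q$ be the anchors of $u$ and $v$ given by Lemma~\ref{le:meet}, and let $z$ be their common ancestor, of level $\ell$. By~\eqref{eq:tree}, it suffices that the paths of $T$ from $u$ and $v$ to $c$ share a vertex of level at least $\ell-3$. If $\ell\le 2$, the root is such a vertex. Assume now that $\ell\ge3$.

With probability at least $1/4$, the path from $u$ passes through $p$ and the path from $v$ passes through $q$. Independently, $\ell$ is a checkpoint with probability $1/3$. Condition on these events and on all the choices attached to checkpoints larger than $\ell$.

Starting from a thin vertex, the pointers lead only to thin vertices and never jump over a checkpoint. So the two paths contain vertices $a\in A_\ell(p)$ and $b\in A_\ell(q)$. These are determined by what we conditioned on, whereas $s_\ell$ and the ordering of level $\ell-3$ are still uniform.

Since $p$ and $q$ are thin, $a\simeq z\simeq b$. By Lemma~\ref{le:basic}(c), there is a common parent of $a$ and $z$, and a common parent of $b$ and $z$. These two parents of $z$ are equal or adjacent, so they have a common parent $y$. Thus
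\[
y\in A_{\ell-2}(a)\cap A_{\ell-2}(b).
\]
Put $P=\pi(y)$. It is a nonempty clique, so $1\le|P|\le\omega$. With probability at least $1/(1+\log\omega)$ we have $2^{s_\ell}\le|P|<2^{s_\ell+1}$. Condition on this as well.

The set $P$ is then a candidate for both $P_a$ and $P_b$. By Lemma~\ref{le:chain}, $P\subseteq P_a\cap P_b$. Also $|P_a|,|P_b|<2^{s_\ell+1}\le2|P|$, whence $|P_a\cup P_b|<3|P|$. With probability at least $1/3$, the first vertex of $P_a\cup P_b$ in the ordering belongs to $P$. In that case $\psi(a)=\psi(b)$, and this vertex has level $\ell-3$. The product of the four probabilities is the announced bound.
\end{proof}

\subsection{Summary and analysis of the construction}

Suppose that an $(\alpha,\gamma)$-good anchor system can be computed in polynomial time for every choice of the root. Let $K=\lceil108(1+\log\omega)\ln n\rceil$. We run the following procedure, starting with $U=V$.

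\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Cover}$(U)$
\begin{enumerate}
\item If $|U|\le1$, stop.
\item Compute a median vertex $c$ of $U$, and an anchor system for the root $c$.
\item Draw $K$ independent trees as in Definition~\ref{def:tree}. These are the \emph{trees of $U$}.
\item Call \textsc{Cover}$(S)$ for every slice $S$ of $U$.
\end{enumerate}
\end{minipage}}

\begin{lemma}\label{le:cover}
The graph $G$ has an $(\alpha,\gamma+8)$-tree cover with $O(\log^2 n\log\omega)$ trees, and an $(\alpha,\gamma+8)$-distance labeling with labels of $O(\log^4 n\log\omega)$ bits. Both can be computed in expected polynomial time.
\end{lemma}
\begin{proof}
By Corollary~\ref{co:slices}, the recursion has depth at most $\log n$, and the sets $U$ of a given depth are pairwise disjoint. Let $u\ne v$, and let $U$ be the deepest set containing both. They do not lie in a common slice of $U$, so $I(u,v)$ contains a thin vertex for the root chosen for $U$. By Theorem~\ref{th:tree}, the probability that no tree of $U$ satisfies $d_T(u,v)\le\alpha\, d(u,v)+\gamma+8$ is at most
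\[
\exp\Bigl(-\frac{K}{36(1+\log\omega)}\Bigr)\le n^{-3}.
\]
Hence all pairs succeed with probability at least $1/2$. This can be checked in polynomial time, and we repeat the construction until it holds.

For each depth of the recursion and each $k\le K$, we now form one tree. Take disjoint copies of the $k$-th trees of the sets $U$ of this depth. A vertex $u\in U$ is represented by its copy in the tree of $U$. Add a new node. Join it by edges of length $n$ to the roots of all these copies, and to a new leaf for each vertex that lies in no set of this depth. Distances within a set $U$ are unchanged, and all other distances between distinct vertices of $G$ are at least $2n$. The resulting $O(K\log n)$ trees form the required cover.

Each of them has $O(n^2)$ nodes and integer distances at most $4n$. In such a tree, let each node store the name of every centroid above it in a centroid decomposition, with its distance to that centroid. This gives exact distance labels of $O(\log^2n)$ bits~\cite{P}. The label of a vertex of $G$ is the list of its labels in all the trees, and the decoder returns the minimum of the tree distances.

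The value $\omega$ is used only as an upper bound on the sizes of the sets $\pi(v)$. The algorithm may use the maximum of these sizes over all roots instead, so it does not have to compute a maximum clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The anchor system of Lemma~\ref{le:anchor} is $(4,0)$-good, and it is computed in polynomial time from the distance matrix. Apply Lemma~\ref{le:cover}.
\end{proof}

\begin{corollary}\label{co:spanner}
Every bridged graph with $n\ge2$ vertices has a spanning subgraph with $O(n\log^3n)$ edges in which all distances are stretched by a factor at most $12$.
\end{corollary}
\begin{proof}
Consider a set $U$ of the recursion, a tree $T$ of $U$, and a vertex $u\in U$. Replace each edge of the path of $T$ from $u$ to the root by a shortest path of $G$, and keep the first $12$ edges of the resulting path. In total, $O(nK\log n)$ edges are kept. For every edge $uv$ of $G$, some set $U$ containing $u$ and $v$ has a tree $T$ with $d_T(u,v)\le12$. The two kept paths then reach the lowest common ancestor of $u$ and $v$ in $T$, and they give a $(u,v)$-walk of length at most $12$.
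\end{proof}

\section{Bridged graphs without $K_4$}\label{sec:k4}

In the absence of $K_4$, two anchors per vertex are enough to follow all its thin ancestors. Chepoi, Labourel and Ratel proved that intervals are then ``burned lozenges'', that is, regions of the triangular grid bounded by two shortest paths. We use their result in the following form.

\begin{lemma}[\cite{CLR}]\label{le:lozenge}
Let $G$ be a $K_4$-free bridged graph with root $c$, and let $u$ be a vertex. There are two shortest $(c,u)$-paths $\lambda_0,\ldots,\lambda_{h(u)}$ and $\rho_0,\ldots,\rho_{h(u)}$ such that each layer $A_i(u)$ induces a path with ends $\lambda_i$ and $\rho_i$, possibly equal.
\end{lemma}

\begin{lemma}\label{le:side}
With this notation, every thin vertex $w\in A_i(u)$ satisfies $w\simeq\lambda_i$ or $w\simeq\rho_i$.
\end{lemma}
\begin{proof}
Let $z_0,\ldots,z_k$ be consecutive vertices of the path $A_i(u)$, with $k\ge1$. For $1\le j\le k$, let $y_j$ be a common parent of $z_{j-1}$ and $z_j$. The vertices $y_j$ are pairwise distinct. Indeed, if $y_j=y_{j'}$ with $j<j'$, this vertex would be a common neighbor of the non-adjacent vertices $z_{j-1}$ and $z_{j'}$, and it would lie in the convex set $A_i(u)$. Moreover, $y_j$ and $y_{j+1}$ are adjacent, being parents of $z_j$. So $y_1,\ldots,y_k$ are consecutive vertices of the path $A_{i-1}(u)$.

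If the statement fails, then $w=z_2$ for five consecutive vertices $z_0,\ldots,z_4$. Apply the observation twice. We get $y_1,\ldots,y_4$, and then three consecutive vertices $x_1,x_2,x_3$ of $A_{i-2}(u)$, where $x_1$ is a parent of $y_2$ and $x_3$ is a parent of $y_3$. As $y_2$ and $y_3$ are parents of $w$, the non-adjacent vertices $x_1$ and $x_3$ lie in a layer of $w$. This contradicts the thinness of $w$.
\end{proof}

Let $p_\lambda(u)$ be a thin ancestor $p$ of $u$ of maximum level among those with $p\simeq\lambda_{h(p)}$. It exists since $c$ qualifies. Define $p_\rho(u)$ in the same way. If $u$ is thin, both are equal to $u$.

\begin{lemma}\label{le:anchor2}
The anchors $p_\lambda(u)$ and $p_\rho(u)$ form a $(2,4)$-good system.
\end{lemma}
\begin{proof}
Let $z$ be thin. By Lemma~\ref{le:basic}(d), $u$ and $z$ have a common ancestor $w$ with $h(u)+h(z)-2h(w)\le2d(u,z)$. This ancestor is thin. Put $i=h(w)$. By Lemma~\ref{le:side} and symmetry, we may assume $w\simeq\lambda_i$. Then $p=p_\lambda(u)$ has level at least $i$.

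For every $k\le h(p)$ there is $a_k\in A_k(p)$ with $a_k\simeq\lambda_k$. Indeed, start with $a_{h(p)}=p$, and let $a_{k-1}$ be a common parent of $a_k$ and $\lambda_k$. Then $a_{k-1}$ and $\lambda_{k-1}$ are both parents of $\lambda_k$, so $a_{k-1}\simeq\lambda_{k-1}$.

In particular $d(w,a_i)\le2$. By Lemma~\ref{le:basic}(d), $w$ and $a_i$ have a common ancestor $m$ of level at least $i-2$. It is an ancestor of $z$ and of $p$, and $h(u)+h(z)-2h(m)\le2d(u,z)+4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:k4}]
Apply Lemma~\ref{le:cover} with $\omega\le3$ and the anchors of Lemma~\ref{le:anchor2}. The two paths of Lemma~\ref{le:lozenge} are found in polynomial time by a search among the ends of the layers.
\end{proof}

For fixed $\delta>0$, unweighted trees with $N$ nodes have $(1+\delta,0)$-distance labels of $O(\log N)$ bits~\cite{AGHP}. Our trees have polynomial size once their edges are subdivided into unit edges. Using these labels in the proof of Lemma~\ref{le:cover}, with $\delta=\min\{\varepsilon/4,1/12\}$, saves one logarithm.

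\begin{corollary}\label{co:eps}
For every fixed $\varepsilon>0$, bridged graphs have $(4+\varepsilon,9)$-distance labels of $O(\log^4n)$ bits, and $K_4$-free bridged graphs have $(2+\varepsilon,13)$-distance labels of $O(\log^3n)$ bits.
\end{corollary}

\section{Optimality of the multiplicative factors}\label{sec:lower}

We encode an arbitrary subgraph of a dense graph of large girth in the distances of a bridged graph. The final counting step is the usual one for such lower bounds; see for instance~\cite{TZ}. Gluing flat triangles of the grid around a vertex already appears in~\cite{CLR}. Here we glue \emph{halves} of triangles, so that many of them can meet along an altitude. This is similar in spirit to the systolization of buildings by Przytycki and Schwer~\cite{PS}.

\subsection{A bridged cone over a graph of large girth}

Let $\Gamma$ be a bipartite graph with sides $X$ and $Y$, with no isolated vertex and no cycle of length less than $12$. It need not be connected. We write its edges as $xy$ with $x\in X$ and $y\in Y$. Let $a\ge1$ be an integer.

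\begin{definition}[Cone]
The vertices of the \emph{cone} $C(\Gamma,a)$ are the triples $(e,t,i)$, where $e\in E(\Gamma)$ and $t,i$ are integers with $0\le t\le2a$ and $0\le i\le t/2$, subject to these identifications:
\begin{itemize}
\item all triples with $t=0$ are a single vertex $o$;
\item for $t\ge1$, the triples $(xy,t,0)$ with the same $y$ are a single vertex $y_t$;
\item for even $t\ge2$, the triples $(xy,t,t/2)$ with the same $x$ are a single vertex $x_t$.
\end{itemize}
The vertex $(e,t,i)$ is joined to $(e,t,i+1)$, $(e,t+1,i)$ and $(e,t+1,i+1)$, whenever these exist. In addition, for each $x\in X$ and each odd $t=2i+1$, the vertices $(xy,t,i)$, where $y$ ranges over the neighbors of $x$, form a clique. We call it a \emph{seam}.
\end{definition}

The cone has $O(a^2|E(\Gamma)|)$ vertices. We call $t$ the \emph{height} of $(e,t,i)$.

\begin{lemma}\label{le:cone}
The cone is bridged. If moreover every vertex of $X$ has degree at most $2$, then it is $K_4$-free.
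\end{lemma}
\begin{proof}
We verify the conditions of Lemma~\ref{le:local}. The lower neighbors of a vertex of height $t\ge1$ form a nonempty clique. They are $y_{t-1}$ (or $o$) for $y_t$, a seam for $x_t$, and the pair $(e,t-1,i-1),(e,t-1,i)$ for any other vertex $(e,t,i)$. In particular the cone is connected. The two ends of an edge of height $t$ have a common lower neighbor. It is $(e,t-1,i)$ for the edge from $(e,t,i)$ to $(e,t,i+1)$, and $x_{t-1}$ (or $o$) for an edge of a seam.

Consider a closed walk of maximum height $t\ge1$. Replace each of its edges of height $t$ by the path through a common lower neighbor. Each remaining visit to height $t$ then lies between two equal or adjacent lower vertices, and it can be skipped. These moves are homotopies in the clique complex, and they lower the maximum height. Hence the complex is simply connected.

We now list the neighborhoods. At height $2a$ they are induced subgraphs of those described below. Replacing a vertex by a possibly empty clique never creates an induced cycle of length $4$ or $5$.

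\emph{The vertex $o$.} Its neighbors are the vertices $y_1$, and $y_1y'_1$ is an edge when $y$ and $y'$ have a common neighbor in $\Gamma$. In an induced cycle of length $4$ or $5$, these common neighbors are pairwise distinct. They would give a cycle of length $8$ or $10$ in $\Gamma$.

\emph{A vertex $y_t$ with $t\ge2$.} Its neighborhood is the union of the internally disjoint paths $y_{t-1},(e,t,1),(e,t+1,1),y_{t+1}$, for the edges $e$ incident to $y$. This graph has no cycle of length less than $6$.

\emph{A vertex $y_1$.} For a neighbor $x$ of $y$ in $\Gamma$, let $Q_x$ be the clique of the vertices $y'_1$ with $y'\ne y$ and $xy'\in E(\Gamma)$. As $\Gamma$ has no cycle of length $4$ or $6$, these cliques are disjoint and no edge joins two of them. The neighborhood is the union of the paths $o,Q_x,x_2,y_2$. It is the previous graph with some vertices replaced by cliques.

\emph{A vertex $x_t$ with $t=2i$.} Its neighborhood consists of the paths $(e,t-1,i-1),(e,t,i-1),(e,t+1,i)$, for the edges $e$ incident to $x$, together with the edges of the two seams formed by their ends. An induced cycle of length at least $4$ cannot lie in one seam. So it traverses two of these paths and has length at least $6$.

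\emph{A vertex $(e,t,i)$ with $1\le i<t/2$.} Its neighborhood is the hexagon whose vertices, with $e$ omitted, are
\[
(t-1,i-1),\ (t-1,i),\ (t,i+1),\ (t+1,i+1),\ (t+1,i),\ (t,i-1).
\]
When $t=2i+1$, the third vertex is replaced by the rest of the seam.

So the cone is bridged. If all vertices of $X$ have degree at most $2$, then seams have at most two vertices, and none of these neighborhoods contains a triangle. For $o$, this also uses that $\Gamma$ has no $6$-cycle. Hence the cone is $K_4$-free.
\end{proof}

\begin{lemma}\label{le:conedist}
Let $y\in Y$ and $w\in X\cup Y$. In the cone, $d(y_{2a},w_{2a})$ is at most $a$ if $d_\Gamma(y,w)=1$, at most $2a$ if $d_\Gamma(y,w)=2$, and at least $4a$ if $d_\Gamma(y,w)\ge4$.
\end{lemma}
\begin{proof}
For an edge $e=xy'$, the vertices $(e,2a,i)$ form a path of length $a$ from $y'_{2a}$ to $x_{2a}$. This gives the two upper bounds.

For the lower bound, let $j(e)$ be the distance in $\Gamma$ from $y$ to the nearer end of $e$, possibly infinite. Define $F(e,t,i)$ by the following table.
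\[
\begin{array}{c|ccccc}
j(e)&0&1&2&3&\ge4\\ \hline
F(e,t,i)&i-t&-i&i&t-i&t
\end{array}
\]
This respects the identifications. We have $F(o)=0$. The value at $y'_t$ is $-t$, $0$ or $t$, according as $d_\Gamma(y,y')$ is $0$, $2$ or at least $4$. The value at $x_t$ is $-t/2$, $t/2$ or $t$, according as $d_\Gamma(y,x)$ is $1$, $3$ or at least $5$.

Along an edge between two triples with the same $e$, each of $t$, $i$ and $t-i$ changes by at most $1$. On a seam of height $2i+1$, the values of $F$ lie in $\{-i-1,-i\}$, in $\{i,i+1\}$, or in $\{2i+1\}$. So $F$ changes by at most $1$ along every edge. Finally, $F(y_{2a})=-2a$, while $F(w_{2a})=2a$ when $d_\Gamma(y,w)\ge4$.
\end{proof}

\subsection{Counting the labels}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The choice of $a$ ensures that $\beta<\varepsilon a$. Consider a labeling scheme whose labels have at most $L$ bits.

(1) For every prime power $q$, there is a $(q+1)$-regular bipartite graph $\Gamma_0$ of girth $12$ with $N=\Theta(q^5)$ vertices~\cite{Be}. For each $E'\subseteq E(\Gamma_0)$, form $\Gamma$ by keeping the edges of $E'$ and attaching a new pendant vertex to each vertex of $\Gamma_0$. The cone $C(\Gamma,a)$ is bridged and has $O(a^2q^6)$ vertices. Taking for $q$ a suitable power of $2$, all these cones have at most $n$ vertices and $q=\Omega((n/a^2)^{1/6})$.

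Let $xy$ be an edge of $\Gamma_0$. If $xy\in E'$, then by Lemma~\ref{le:conedist} the decoder answers at most $(4-\varepsilon)a+\beta<4a$ for the pair $x_{2a},y_{2a}$. If $xy\notin E'$, then $d_\Gamma(x,y)\ge11$, and it answers at least $4a$. So the labels of the $N$ vertices $w_{2a}$, $w\in V(\Gamma_0)$, determine $E'$. This gives $N(L+1)\ge|E(\Gamma_0)|=N(q+1)/2$, and $L=\Omega(q)$.

(2) Let $\Gamma_0$ be the incidence graph of a projective plane of order $q$. It is $(q+1)$-regular, has girth $6$, and has $N=\Theta(q^2)$ vertices. For $E'\subseteq E(\Gamma_0)$, form $\Gamma$ by subdividing once each edge of $E'$, deleting the other edges, and attaching a pendant vertex to each vertex of $\Gamma_0$. Let $Y=V(\Gamma_0)$, and let $X$ consist of the new vertices. Then $\Gamma$ has no cycle of length less than $12$, and the vertices of $X$ have degree at most $2$. So $C(\Gamma,a)$ is a $K_4$-free bridged graph with $O(a^2q^3)$ vertices, and we can take $q=\Omega((n/a^2)^{1/3})$.

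Let $yy'$ be an edge of $\Gamma_0$. If $yy'\in E'$, the decoder answers at most $(2-\varepsilon)2a+\beta<4a$ for the pair $y_{2a},y'_{2a}$. Otherwise $d_\Gamma(y,y')\ge10$, and it answers at least $4a$. As before, $N$ labels determine $E'$, and $L=\Omega(q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHP} S.~Alstrup, I.~L. G{\o}rtz, E.~B. Halvorsen, and E.~Porat. Distance labeling schemes for trees. In \emph{Proc. of ICALP}, 2016. arXiv:1507.04046.

\bibitem{BB} H.-J. Bandelt and J.-P. Barth\'elemy. Medians in median graphs. \emph{Discret. Appl. Math.}, 8(2):131--142, 1984.

\bibitem{BC} H.-J. Bandelt and V.~Chepoi. Metric graph theory and geometry: a survey. \emph{Contemp. Math.}, 453:49--86, 2008.

\bibitem{Be} C.~T. Benson. Minimal regular graphs of girths eight and twelve. \emph{Canad. J. Math.}, 18:1091--1094, 1966.

\bibitem{BDH} P.~Berg\'e, G.~Ducoffe, and M.~Habib. Quasilinear-time eccentricities computation, and more, on median graphs. arXiv preprint, October 2024.

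\bibitem{B} A.~Z. Broder. On the resemblance and containment of documents. In \emph{Proc. of Compression and Complexity of Sequences}, pages 21--29, 1997.

\bibitem{C89} V.~Chepoi. Classification of graphs by means of metric triangles. \emph{Metody Diskret. Analiz.}, 49:75--93, 1989.

\bibitem{C00} V.~Chepoi. Graphs of some CAT(0) complexes. \emph{Adv. Appl. Math.}, 24(2):125--179, 2000.

\bibitem{CDV} V.~Chepoi, F.~F. Dragan, and Y.~Vax\`es. Distance and routing labeling schemes for non-positively curved plane graphs. \emph{J. Algorithms}, 61(2):60--88, 2006.

\bibitem{CLR} V.~Chepoi, A.~Labourel, and S.~Ratel. Distance labeling schemes for $K_4$-free bridged graphs. In \emph{Proc. of SIROCCO}, 2020. Full version: arXiv:2007.14192.

\bibitem{FJ} M.~Farber and R.~E. Jamison. On local convexity in graphs. \emph{Discret. Math.}, 66:231--247, 1987.

\bibitem{GKKPP} C.~Gavoille, M.~Katz, N.~A. Katz, C.~Paul, and D.~Peleg. Approximate distance labeling schemes. In \emph{Proc. of ESA}, pages 476--487, 2001.

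\bibitem{GPPR} C.~Gavoille, D.~Peleg, S.~P\'erennes, and R.~Raz. Distance labeling in graphs. \emph{J. Algorithms}, 53(1):85--112, 2004.

\bibitem{JS} T.~Januszkiewicz and J.~\'Swi\c{a}tkowski. Simplicial nonpositive curvature. \emph{Publ. Math. IH\'ES}, 104:1--85, 2006.

\bibitem{P} D.~Peleg. Proximity-preserving labeling schemes. \emph{J. Graph Theory}, 33(3):167--176, 2000.

\bibitem{PS} P.~Przytycki and P.~Schwer. Systolizing buildings. \emph{Groups Geom. Dyn.}, 10(1):241--277, 2016.

\bibitem{SC} V.~Soltan and V.~Chepoi. Conditions for invariance of set diameters under $d$-convexification in a graph. \emph{Cybernetics}, 19:750--756, 1983.

\bibitem{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{J. ACM}, 52(1):1--24, 2005.

\end{thebibliography}

\end{document}
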